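\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1}\rangle}
\newcommand{\ncl}[1]{\langle\!\langle {#1}\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Hyperbolicity and the word problem are undecidable for cyclically presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely presented group embeds in a cyclically presented group, and hence that there are cyclically presented groups with unsolvable word problem. We show that no algorithm decides whether a cyclic presentation defines a hyperbolic group, or whether two cyclic presentations define isomorphic groups, even when the number of generators is fixed. We also obtain a one-relator product of two finite cyclic groups that contains every finitely presented group, and we show that finiteness is undecidable for such products.
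\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F_n$ be the free group with basis $x_0,\ldots,x_{n-1}$ and let $\theta$ be the \emph{shift} $x_i\mapsto x_{i+1}$ (subscripts mod~$n$). A word $w\in F_n$ determines the \emph{cyclically presented group}
\[ G_n(w)=\pres{x_0,\ldots,x_{n-1}}{w,\theta(w),\ldots,\theta^{n-1}(w)}.\]
Examples include the groups of Fibonacci type $G_n(x_0x_mx_k^{-1})$ and, among these, the Gilbert-Howie groups $H(n,m)=G_n(x_0x_mx_1^{-1})$ of~\cite{GilbertHowie}. Work on cyclically presented groups has largely been directed at classifying the members of a given family that have a given property. Chinyere and Williams classified the hyperbolic T(6) and T(5) cyclically presented groups and, apart from $H(9,4)$ and $H(9,7)$, the hyperbolic groups of Fibonacci type (\cite{CWT6},\cite{CW}). Positive words of length three are treated in~\cite{CEW}, and the isomorphism problem for groups of Fibonacci type is studied in~\cite{BardakovVesnin},\cite{COS}.

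We show that there can be no effective classification of this kind for cyclically presented groups in general. Our main result is an analogue of the Adian-Rabin theorem (\cite[Section~IV.4]{LyndonSchupp}).

\begin{maintheorem}\label{mainthm}
Let $T$ be a finitely presented group. For every sufficiently large multiple $n$ of $16$ there is an algorithm that takes a word $\omega$ in the generators of $T$ and returns a word $w\in F_n$ with the following properties:
\begin{itemize}
\item[(a)] if $\omega\neq 1$ in $T$ then $T$ embeds in $G_n(w)$;
\item[(b)] if $\omega=1$ in $T$ then $G_n(w)$ has a non-abelian free subgroup of finite index, and its isomorphism class does not depend on $\omega$.
\end{itemize}
\end{maintheorem}

Take $T$ to be Higman's finitely presented group that contains all finitely presented groups (Theorem~\ref{thm:Higman}). Part~(a) gives:

\begin{maincorollary}\label{maincor:universal}
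For every sufficiently large multiple $n$ of $16$ there is a word $w\in F_n$ such that every finitely presented group embeds in $G_n(w)$. In particular, $G_n(w)$ has unsolvable word problem.
\end{maincorollary}

For the same $T$, the groups in~(a) contain $\Z^2$, the groups in~(b) are non-elementary hyperbolic, and it is undecidable which case occurs. Thus we have:

\begin{maincorollary}\label{maincor:hyperbolic}
Let $n$ be a sufficiently large multiple of $16$.
\begin{itemize}
\item[(a)] No algorithm decides, given $w\in F_n$, whether $G_n(w)$ is hyperbolic, or whether it is non-elementary hyperbolic.
\item[(b)] No algorithm decides, given $w,w'\in F_n$, whether $G_n(w)\cong G_n(w')$.
\end{itemize}
\end{maincorollary}

In the same way it is undecidable whether $G_n(w)$ is automatic, whether it is residually finite, and whether its subgroups satisfy the Tits alternative.

We now turn to one-relator products. The extension of $G_n(w)$ by the shift has a presentation $\pres{x,t}{t^n,W}$, and so it is a one-relator product of two cyclic groups. If the relator $t^n$ is omitted then the word problem is solvable, by Magnus' theorem~\cite{Magnus}. It is also solvable if $W$ is a sufficiently high power~\cite{Howie}. In the other direction, Borisov~\cite{Borisov} gave a group with twelve relators and unsolvable word problem, and Kegel, Li and Ren~\cite{KLR} have recently given one with nine. Corollary~\ref{maincor:universal} shows that Magnus' theorem already fails when one generator of a one-relator group is required to have finite order. Our proof gives the same conclusion for one-relator products of finite cyclic groups.

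\begin{maintheorem}\label{mainthm:products}
Let $n$ be a sufficiently large multiple of $16$, and for a word $W$ in $s,t$ let $E(W)=\pres{s,t}{s^2,t^n,W}$.
\begin{itemize}
\item[(a)] There is a word $W$ such that every finitely presented group embeds in $E(W)$.
\item[(b)] No algorithm decides, given $W$, whether $E(W)$ is finite, whether it is hyperbolic, or whether it contains a non-abelian free subgroup.
\end{itemize}
\end{maintheorem}

The difficulty is to make one word do the work of many relators. We perturb the relation $a_ia_{i+m}=a_{i+1}$ of $H(8m,m)$ by an arbitrary word, in a group where the shift by $4m$ inverts each $a_i$. Whatever the perturbation, $a_i$ is forced to commute with $a_{i+m}$. The group then decomposes as a central product in $m$ ways, and in a common quotient of the factors the one relation is evaluated at $m$ different elements. We arrange for these evaluations to say different things. The idea of getting commutation from involutions, and spreading it by an automorphism, is familiar from the lamplighter version of Baumslag's metabelian group~\cite{Baumslag}. The use of commutators to prescribe the values of a word at several generating sets is in the spirit of P.~Hall~\cite{Hall}.

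Our words $w$ have exponent sum zero, so the groups $G_n(w)$ that we construct are infinite. We do not know whether finiteness is decidable for cyclically presented groups, or whether Theorem~\ref{mainthm} holds for odd $n$.

In Section~\ref{sec:prelim} we state the known results that we need, introduce the presentations, and reduce their study to that of certain quotients. In Section~\ref{sec:proof} we prove Theorems~\ref{mainthm} and~\ref{mainthm:products}. In Section~\ref{sec:H94}, which is independent of the rest, we answer a question recorded in~\cite{CW} by showing that $H(9,4)$ is not torsion-free.

\section{Prior results and preliminary reductions}\label{sec:prelim}

We write $g^h=h^{-1}gh$, and $\gamma_1(G)=G$, $\gamma_{j+1}(G)=[\gamma_j(G),G]$.

\subsection{Embedding theorems}

A group $G$ is \emph{superperfect} if $H_1(G;\Z)=H_2(G;\Z)=0$. A direct product of two superperfect groups is superperfect, by the K\"unneth formula. Every central extension of a superperfect group splits, by the universal coefficient theorem.

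\begin{theorem}[{\cite{Higman}, \cite[Section~IV.7]{LyndonSchupp}}]\label{thm:Higman}
There is a finitely presented group in which every finitely presented group embeds. Its word problem is unsolvable.
\end{theorem}

\begin{theorem}[{\cite{BDM}}]\label{thm:BDM}
Every finitely presented group embeds in a finitely presented group that is acyclic, and hence superperfect.
\end{theorem}

\begin{theorem}[{\cite[Section~V.9]{LyndonSchupp}}]\label{thm:smallcanc}
If a symmetrized subset of a free product satisfies $C'(1/6)$ then each free factor embeds in the quotient by its normal closure.
\end{theorem}

The following observation will be used repeatedly.

\begin{lemma}\label{lem:perfect}
Let $\pi:G\rightarrow M$ be an epimorphism onto a perfect group and let $X,Y$ be normal subgroups of $G$ with $\pi(X)=\pi(Y)=M$. Then $\pi([X,Y])=\pi(X\cap Y)=M$.
\end{lemma}

\begin{proof}
We have $[X,Y]\leq X\cap Y$ and $\pi([X,Y])=[M,M]=M$.
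\end{proof}

\subsection{Groups with an automorphism of order four}

A \emph{$\rho$-group} is a group together with an automorphism $g\mapsto g^\rho$ such that $\rho^4=1$. We put $\iota=\rho^2$ and
\[ p\star g=(g^\iota)^{-1}pg.\]
Then $(p\star g)\star h=p\star(gh)$, and $1\star g=1$ if and only if $g^\iota=g$. We call $p$ a \emph{palindrome} if $p^\iota=p^{-1}$. If $p$ is a palindrome then so are its powers and all elements $p\star g$, and $p^i\star p^j=p^{i+2j}$. We write $\ncl{g}$ for the smallest $\rho$-invariant normal subgroup containing $g$.

Let $F$ be the free group with basis $a,\bar a$, made into a $\rho$-group by $a^\rho=\bar a$, $\bar a^\rho=a^{-1}$. For each palindrome $p$ of a $\rho$-group $G$ there is a unique $\rho$-equivariant homomorphism $F\rightarrow G$ that sends $a$ to $p$. We call it \emph{evaluation at $p$} and write it $f\mapsto f(p)$. If $f(p)=1$ then evaluation at $p$ kills $\ncl{f}$. We say that $p$ \emph{$\rho$-generates} $G$ if evaluation at $p$ is onto.

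\subsection{The groups $Q$ and their cyclic presentations}\label{sec:Q}

Let $m\geq 2$ be even, let $n=8m$, and let $g,g'\in F$. Define palindromes
\[ u=a\star g,\qquad v=a\star g'.\]
The group with generators $a_i$ ($i\in\Z_n$) and relations $a_{i+4m}=a_i^{-1}$ is a $\rho$-group under $a_i^\rho=a_{i+2m}$, and each $a_i$ is a palindrome. Let $Q$ be its quotient by the relations
\begin{equation}\label{eq:main}
a_{i+1}=(a_ia_{i+m})\star\big(g(a_i)\,g'(a_{i+m})\big)\qquad (i\in\Z_n).
\end{equation}
Then $Q$ is again a $\rho$-group. The subgroup $A_i=\gpres{a_i,a_{i+2m}}$ of $Q$ is $\rho$-invariant and depends only on $i$ mod~$2m$.

\begin{lemma}\label{lem:split}
Given $a_{i+4m}=a_i^{-1}$ for all $i$, the relations~\eqref{eq:main} are equivalent to
\begin{equation}\label{eq:split}
[a_i,a_{i+m}]=1,\qquad a_{i+1}=u(a_i)\,v(a_{i+m})\qquad (i\in\Z_n).
\end{equation}
For each $i$ we have $[A_i,A_{i+m}]=1$ and $Q=A_iA_{i+m}$. Hence $A_i$ is normal in $Q$ and $A_i\cap A_{i+m}$ is central.
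\end{lemma}

\begin{proof}
Suppose \eqref{eq:main} holds. Then $a_ia_{i+m}$ lies in the $\star$-orbit of the palindrome $a_{i+1}$, so it is a palindrome. That is, $a_i^{-1}a_{i+m}^{-1}=a_{i+m}^{-1}a_i^{-1}$, and so $[a_i,a_{i+m}]=1$.

Now suppose $[a_i,a_{i+m}]=1$ for all $i$. Consecutive terms of the sequence $a_i,a_{i+m},a_{i+2m},a_{i+3m},a_i^{-1}$ commute, so $[A_i,A_{i+m}]=1$. The right hand side of~\eqref{eq:main} is therefore $(a_i\star g(a_i))(a_{i+m}\star g'(a_{i+m}))=u(a_i)v(a_{i+m})$. This proves the equivalence.

By~\eqref{eq:split} the subgroup $A_iA_{i+m}$ contains $A_{i+1}A_{i+1+m}$. By induction it contains every $A_j$.
\end{proof}

Let $E=Q\rtimes\pres{t}{t^n}$, where $a_i^t=a_{i+1}$, and put $s=t^{4m}a_0$. Let $w\in F_n$ be obtained by writing the case $i=0$ of~\eqref{eq:main} as a relator in the $a_j$ and substituting
\[ a_j=x_{j+4m}^{-1}x_j.\]

\begin{lemma}\label{lem:cyclic}
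\begin{itemize}
\item[(a)] $E=\pres{s,t}{s^2,t^n,W}$ for a word $W$ that is computable from $g,g'$.
\item[(b)] The group $\widetilde E=\pres{E,x}{x^{-1}t^{4m}x=s}$ is an HNN extension of $E$, and $G_n(w)$ is the kernel of the epimorphism $\widetilde E\rightarrow\pres{t}{t^n}$ that fixes $t$ and kills $Q$ and $x$. In particular $Q$ embeds in $G_n(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $E$ is presented on $a_0,t$ by the relations $t^n=1$ and $t^{-4m}a_0t^{4m}=a_0^{-1}$, together with the case $i=0$ of~\eqref{eq:main}. Given the first, the second is equivalent to $s^2=1$. This proves~(a).

Both $s$ and $t^{4m}$ have order exactly~2, as they are non-trivial in $E/Q$, so $\widetilde E$ is an HNN extension. Eliminating $s$ makes the relator $s^2$ redundant. If $x_j=x^{t^j}$ then $a_0=t^{-4m}x^{-1}t^{4m}x=x_{4m}^{-1}x_0$, so $\widetilde E=\pres{x,t}{t^n,w}=G_n(w)\rtimes\pres{t}{t^n}$.
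\end{proof}

\subsection{The quotients $\Gamma_S$}

Call $S\subset\Z_{2m}$ a \emph{half-set} if it contains exactly one of $i,i+m$ for each $i$. There are $2^m$ half-sets. For each of them put
\[ A(S)=\prod_{i\notin S}A_i,\qquad \Gamma_S=Q/A(S).\]
By Lemma~\ref{lem:split}, $\Gamma_S$ is a $\rho$-group, and it is $\rho$-generated by any one $a_i$ whose subscript lies in $S$ (mod~$2m$). It is obtained from $Q$ by killing all the other generators. When this is done the commutator relations in~\eqref{eq:split} become trivial, and the remaining relations in~\eqref{eq:split} become
\begin{equation}\label{eq:GammaS}
a_{i+1}=u(a_i),\qquad a_{i+1-m}=v(a_i)\qquad (i \bmod 2m\in S).
\end{equation}
We write $\Gamma$ for $\Gamma_{S_0}$, where $S_0=\{0,1,\ldots,m-1\}$.

\begin{defn}\label{def:run}
A \emph{run of length $l$} in a $\rho$-group is a sequence of palindromes $p_{-1},p_0,\ldots,p_l$ such that
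\[ u(p_{-1})=1,\quad v(p_{-1})=p_0;\qquad u(p_i)=p_{i+1},\quad v(p_i)=1\quad (0\leq i<l);\qquad u(p_l)=1.\]
It is \emph{closed} if $p_{-1}=p_l$.
\end{defn}

\begin{lemma}\label{lem:runs}
\begin{itemize}
\item[(a)] The sequence $a_{m-1},a_0,\ldots,a_{m-1}$ is a closed run in $\Gamma$. For any closed run $(p_i)$ of length $m-1$ in a $\rho$-group $M$ there is a $\rho$-equivariant homomorphism $\Gamma\rightarrow M$ with $a_i\mapsto p_i$ ($0\leq i<m$).
\item[(b)] Each $\Gamma_S$ is $\rho$-generated by the term $p_0$ of a run whose length $l$ satisfies $1\leq l\leq m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $S=S_0$ the relations~\eqref{eq:GammaS} are precisely the equations that define a closed run of length $m-1$, together with their images under the powers of~$\rho$.

(b) If $S$ did not contain two consecutive residues then, having $m$ elements, it would consist of all residues of one parity. This is impossible for a half-set, since $m$ is even. So $S$ contains a maximal block $j,j+1,\ldots,j+l$ of consecutive residues with $l\geq 1$. We have $l\leq m-1$ since $j+m\notin S$, and $j+m-1\in S$ since $j-1\notin S$. By~\eqref{eq:GammaS} the elements $p_{-1}=a_{j+m-1}$ and $p_i=a_{j+i}$ ($0\leq i\leq l$) form a run.
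\end{proof}

The next two lemmas transfer information from the groups $\Gamma_S$ back to $Q$.

\begin{lemma}\label{lem:lift}
Every superperfect subgroup of $\Gamma$ embeds in $Q$.
\end{lemma}

\begin{proof}
Let $D=A_0\cap\cdots\cap A_{m-1}$. Each of the normal subgroups $A_0,\ldots,A_{m-1}$ maps onto $\Gamma$, and $D$ contains the iterated commutator $[A_0,\ldots,A_{m-1}]$. So the image of $D$ contains $\gamma_m(\Gamma)$, and hence every perfect subgroup $L$ of $\Gamma$. The subgroup $D$ centralizes $A(S_0)=A_m\cdots A_{2m-1}$, so the kernel of $D\rightarrow\Gamma$ is central in $D$. Thus the preimage of $L$ in $D$ is a central extension of $L$, and this splits if $L$ is superperfect.
\end{proof}

From now on let $c=2^m+1$.

\begin{lemma}\label{lem:collapse}
If $\Gamma_S=1$ for every half-set $S$ then $\gamma_c(Q)=1$ and $Q$ is finite.
\end{lemma}

\begin{proof}
List the half-sets as $S_1,\ldots,S_{c-1}$. Each $A(S_j)$ equals $Q$. Commutators of normal subgroups distribute over products, so
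\[ \gamma_{c-1}(Q)=[A(S_1),\ldots,A(S_{c-1})]=\prod\,[A_{i_1},\ldots,A_{i_{c-1}}],\]
where the product is over all choices of $i_j\notin S_j$. For each choice the set $\{i_1,\ldots,i_{c-1}\}$ lies in no half-set, so it contains a pair $i,i+m$. The corresponding factor lies in $A_i\cap A_{i+m}$, which is central. Hence $\gamma_c(Q)=1$.

The words $u$ and $v$ have the same image as $a$ in $F^{\mathrm{ab}}\otimes\Z_2$. So by~\eqref{eq:split}
\[ Q^{\mathrm{ab}}\otimes\Z_2\cong\Z_2[\tau]/(\tau^{4m}+1,\ \tau^m+\tau+1).\]
In this ring $\tau^4=(\tau^m+1)^4=\tau^{4m}+1=0$ and $\tau$ is a unit, so the ring is zero. Therefore $Q^{\mathrm{ab}}$ is finite. A finitely generated nilpotent group with finite abelianisation is finite.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{sec:proof}

In Section~\ref{sec:M} we construct a $\rho$-group $M$ that contains $T$ when $\omega\neq 1$. In Section~\ref{sec:uv} we choose $u,v$ so that $M$ has a closed run of length $m-1$, and so that the successive steps of any run of this length impose a prescribed list of relations. We deduce the two parts of Theorem~\ref{mainthm} in Sections~\ref{sec:nontrivial} and~\ref{sec:trivial}.

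\subsection{The groups $L$ and $M$}\label{sec:M}

By Theorem~\ref{thm:BDM} we may embed $T$ in a finitely presented superperfect group $T^+$. Let $L$ be the direct product of four copies of $T^+$, permuted cyclically by $\rho$, and regard $T$ as a subgroup of the first copy. Then $L$ is finitely presented and superperfect.

The identity $1\star(gh)=(1\star h)(1\star g)^h$ shows that the elements $1\star g$ ($g\in L$) generate a normal subgroup of $L$. In the quotient by it, each copy of $T^+$ has the same image as the opposite copy, with which it commutes. This image is abelian and perfect, so the quotient is trivial. Hence there are non-trivial elements $g_1,\ldots,g_d\in L$ and a finite presentation
\[ L=\pres{h_1,\ldots,h_d}{\mathcal R},\qquad h_j=1\star g_j.\]
Let $m$ be any even integer with $m\geq 4+(d+1)|\mathcal R|$ and let $n=8m$. Thus $n$ is an arbitrary sufficiently large multiple of $16$.

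Choose distinct primes $e_{j,k}>3$ ($0\leq j\leq d+1$, $1\leq k\leq 31$) and a prime $N>2\cdot 3^{2m}\sum e_{j,k}$. Put $b=(N^2+3)/2$ and define elements of $F$ by
\[ f_j=\bar a^{\,e_{j,1}}a^{e_{j,2}}\bar a^{\,e_{j,3}}\cdots a^{e_{j,30}}\bar a^{\,e_{j,31}}\qquad (0\leq j\leq d).\]
None of the choices made so far depends on $\omega$.

Now let $\omega$ be given. Rewrite it as a word in $h_1,\ldots,h_d$ and put $z=1\star\omega\in L$. Since $\omega$ lies in the first copy of $T^+$, we have $z=1$ if and only if $\omega=1$. Extend $\rho$ to the free product
\[ \pres{q}{q^{N^2}}*\pres{\bar q}{\bar q^{\,N^2}}*L\]
by $q^\rho=\bar q$, $\bar q^{\,\rho}=q^{-1}$, and put $y=q^N$, $\bar y=\bar q^{\,N}$. Let $M$ be the quotient of this free product by the following relators and their images under the powers of $\rho$:
\begin{alignat}{2}
&f_0(y^{3^m})\,q^{-b},\label{eq:R1}\\
&f_0(y^{3^{m+i}})\,y^{-1}&&(0<|i|<m),\label{eq:R2}\\
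&f_j(y)\,g_j^{-1}&&(1\leq j\leq d),\label{eq:R3}\\
&z\,y^{e_{d+1,1}}\,z\,y^{e_{d+1,2}}\cdots z\,y^{e_{d+1,31}}.\qquad\label{eq:R4}
\end{alignat}
We keep the same names for the images of elements in $M$.

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(a)] The group $M$ is perfect, it is $\rho$-generated by $y$, and $M=\ncl{z}$.
\item[(b)] If $\omega\neq 1$ then $L$ embeds in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\rho$-invariant subgroup $\gpres{y,\bar y}$ contains $q$, by~\eqref{eq:R1} and since $b$ is prime to $N$. It contains each $g_j$ by~\eqref{eq:R3}, and hence each $h_j$. So it equals $M$. In $M^{\mathrm{ab}}$ the element $f_0(y^{3^{m+2}})$ is the cube of $f_0(y^{3^{m+1}})$, so~\eqref{eq:R2} gives $y=y^3$ there. Since $y^N=1$ and $N$ is odd, $M^{\mathrm{ab}}$ is trivial. Finally, in $M/\ncl{z}$ the relator~\eqref{eq:R4} gives $y^e=1$ for some $0<e<N$, so this quotient is trivial.

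(b) Since $z\neq 1$, each relator is cyclically reduced of free product length $32$ or $62$. Call a letter \emph{marked} if it is one of $y^{\pm e},\bar y^{\,\pm e}$ with $1<e<N/2$, and call $e$ its \emph{mark}. No mark occurs twice in the list \eqref{eq:R1}--\eqref{eq:R4}, and no two unmarked letters of a relator are cyclically adjacent.

Let $r$ be a cyclic permutation of $(r_0^{\rho^k})^{\pm1}$, where $r_0$ is in the list. At least two of the first four letters of $r$ are marked. Their marks and their order determine $r_0$, the sign and the cyclic permutation. Either letter then determines $k$ mod~$4$, because $\rho$ permutes $y^e,\bar y^{\,e},y^{-e},\bar y^{\,-e}$ in a $4$-cycle. So $r$ is determined by its first four letters.

Suppose that two elements of the symmetrized set of relators have semi-reduced factorizations with a common left factor of length at least $6$. Then they have the same first five letters. Conjugating both by the first letter gives two words $r$ as above with the same first four letters, so the two elements are equal. Thus pieces have length at most $5<32/6$, and Theorem~\ref{thm:smallcanc} applies.
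\end{proof}

\subsection{The words $u$ and $v$}\label{sec:uv}

This section uses only part~(a) of Lemma~\ref{lem:M}, so it applies whether or not $\omega=1$. Define
\[ f=f_0(a^{3^m}),\qquad \delta=a^{-3}(1\star f)^N,\qquad B=\ncl{a^N}.\]
Let $\psi:F\rightarrow F$ be evaluation at $a^3$. It induces an automorphism of $F/B\cong\Z_N*\Z_N$. For $0\leq i\leq m-1$ let $\pi_i:F\rightarrow M$ be evaluation at $y^{3^i}$. Each $\pi_i$ is onto and kills $B$, and $\pi_i=\pi_0\circ\psi^i$.

For $0\leq j\leq m-2$ let $b_j$ be the least positive inverse of $3^j$ mod~$N$ and put
\[ D_j=\ncl{\delta(a^{b_j})}.\]
Then $D_0=\ncl{\delta}$ and $\psi^j(D_jB)\leq D_0B$. By~\eqref{eq:R1} we have
\begin{equation}\label{eq:fy}
1\star f(y)=q^{2b}=q^3,\qquad\text{and so}\qquad \delta(y)=1.
\end{equation}
If $i\neq j$ and $p=y^{3^ib_j}$ then $f(p)=f_0(y^{3^{m+i-j}})=y$ by~\eqref{eq:R2}. So $\delta(p)=p^{-3}y^{2N}=p^{-3}$, which generates $\gpres{y}$. Hence $\pi_i(D_j)=M$ whenever $i\neq j$. Define $\rho$-invariant normal subgroups of $F$ by
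\[ C_i=\gamma_c(F)\cap\bigcap_{\substack{0\leq j\leq m-2\\ j\neq i}}D_j\quad (1\leq i\leq m-1),\qquad K=\bigcap_{i=1}^{m-2}\psi^i([F,C_i])B.\]
By Lemma~\ref{lem:perfect} we have $\pi_i(C_i)=M$, and then $\pi_0(K)=M$. We now make three choices.

\medskip\noindent\emph{Step 1.} Choose $\tilde g_j\in K$ with $\pi_0(\tilde g_j)=g_j$ and put $\tilde h_j=1\star\tilde g_j\in K$ ($1\leq j\leq d$). For a word $R$ in the $h_j$ let $\tilde R\in K$ be the same word in the $\tilde h_j$. Let $\mu_1,\ldots,\mu_{m-2}$ be a list of the elements
\[ \tilde R,\qquad \tilde g_j\tilde R\,\tilde g_j^{-1}\qquad (R\in\mathcal R,\ 1\leq j\leq d),\]
padded with copies of $1$. Each $\mu_i$ lies in $K$ and satisfies $\mu_i(y)=1$. Put $\kappa=1\star\tilde\omega$, so that $\kappa(y)=z$.

\medskip\noindent\emph{Step 2.} Since $M=\ncl{z}$, the preimage of $\ncl{\kappa}B$ under $\psi^{m-1}$ is mapped onto $M$ by $\pi_{m-1}$. By Lemma~\ref{lem:perfect} so is its intersection with $C_{m-1}$. As $q$ has odd order, $y^{3^{m-1}}\star q^k=q$ for some integer $k$. We may therefore choose $\nu$ with
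\[ \nu\in C_{m-1},\qquad \psi^{m-1}(\nu)\in\ncl{\kappa}B,\qquad y^{3^{m-1}}\star\pi_{m-1}(\nu)=q.\]
Define
\[ \lambda=a\star\nu,\qquad u=\lambda^3\star f(\lambda^N)^{-1}.\]

\medskip\noindent\emph{Step 3.} Let $1\leq i\leq m-2$. Since $\nu\in D_i$ we have $u\equiv a^3$ mod~$D_iB$, and so $\ncl{u}D_iB=F$. It follows that $[F,C_i]\leq(\ncl{u}\cap C_i)D_iB$. Since $\mu_i\in\psi^i([F,C_i])B$, we may choose $\nu_i$ with
\[ \nu_i\in\ncl{u}\cap C_i,\qquad \psi^i(\nu_i)\equiv\mu_i \mod D_0B.\]
Define
\[ v=\lambda^N\star(\nu_1\nu_2\cdots\nu_{m-2}).\]

\medskip
We have $u=a\star g$ and $v=a\star g'$, where
\[ g=\nu\,\lambda\,f(\lambda^N)^{-1},\qquad g'=\nu\,\lambda^{(N-1)/2}\,\nu_1\cdots\nu_{m-2}.\]
Let $Q$, $E$, $W$ and $w$ be the groups and words associated with $g,g'$ in Section~\ref{sec:Q}.

\begin{lemma}\label{lem:effective}
The words $w$ and $W$ can be computed from $\omega$.
\end{lemma}

\begin{proof}
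A finite presentation of $M$ can be written down from $\omega$, so the equalities that hold in $M$ can be enumerated. Every subgroup of $F$ used above is built from normal closures of finite sets by taking products, commutator subgroups, finite intersections, and images and preimages under $\psi$. Its elements can therefore be enumerated. Thus each of $\tilde g_j,\nu,\nu_i$ can be found by a search, which terminates because a suitable element has been shown to exist.
\end{proof}

The properties of $u$ and $v$ that we need are the following.

\begin{lemma}\label{lem:uv}
Let $p$ be a palindrome in a $\rho$-group.
\begin{itemize}
\item[(a)] If $u(p)=1$ then $v(p)=\lambda(p)^N$ and $\delta(v(p))=1$.
\item[(b)] If $\delta(p)=1$ then $v(p)=p^N$.
\item[(c)] If $\delta(p)=p^N=1$ then $u(p^{3^i})=p^{3^{i+1}}$ for $0\leq i\leq m-2$, and $v(p^{3^i})=1\star\mu_i(p)$ for $1\leq i\leq m-2$.
\item[(d)] If $\delta(p)=p^N=\kappa(p)=1$ then $u(p^{3^{m-1}})=p^{3^m}$.
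\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $r=\lambda(p)$. Each $\nu_i$ lies in $\ncl{u}$, so $v(p)=r^N$. The equation $u(p)=1$ says that $r^3=1\star f(r^N)$, so $\delta(r^N)=r^{-3N}r^{3N}=1$.

(b) Evaluation at $p$ kills $D_0$, which contains $\nu,\nu_1,\ldots,\nu_{m-2}$.

(c) Let $0\leq i\leq m-2$. Evaluation at $p^{3^i}$ kills $D_iB$. This subgroup contains $\nu$, $\lambda^N$ and $f(\lambda^N)$, and it contains $\nu_j$ for $j\neq i$. So $u(p^{3^i})=p^{3^{i+1}}$, and if $i\geq 1$ then $v(p^{3^i})=1\star\nu_i(p^{3^i})$. Finally, $\nu_i(p^{3^i})=\psi^i(\nu_i)(p)=\mu_i(p)$, because evaluation at $p$ kills $D_0B$.

(d) Here $\nu(p^{3^{m-1}})=\psi^{m-1}(\nu)(p)=1$, so $\lambda(p^{3^{m-1}})=p^{3^{m-1}}$. Since $p^N=1$, the result follows from the definition of $u$.
\end{proof}

\begin{lemma}\label{lem:forced}
Let $p_{-1},p_0,\ldots,p_l$ be a run in a $\rho$-group, where $1\leq l\leq m-1$, and put $p=p_0$. Then $\delta(p)=p^N=1$ and $p_i=p^{3^i}$ for $0\leq i\leq l$. Moreover:
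\begin{itemize}
\item[(a)] if $l\leq m-2$ then $p=1$;
\item[(b)] if $l=m-1$ then each $\tilde R(p)$ ($R\in\mathcal R$) is fixed by $\iota$ and commutes with $\tilde h_1(p),\ldots,\tilde h_d(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:uv}(a), applied to $p_{-1}$, gives $\delta(p)=1$. Then Lemma~\ref{lem:uv}(b) gives $p^N=v(p)=1$, and Lemma~\ref{lem:uv}(c) gives $p_i=p^{3^i}$ by induction on $i$.

(a) In this case $p^{3^{l+1}}=u(p_l)=1$, and $3$ is prime to $N$.

(b) For $1\leq i\leq m-2$ we have $1\star\mu_i(p)=v(p_i)=1$, so $\mu_i(p)$ is fixed by $\iota$. Put $r=\tilde R(p)$ and $k=\tilde g_j(p)$. Then $r$ and $krk^{-1}$ are fixed by $\iota$, so $k^\iota r(k^\iota)^{-1}=krk^{-1}$. Thus $r$ commutes with $(k^\iota)^{-1}k=\tilde h_j(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm} in the case $\omega\neq 1$}\label{sec:nontrivial}

We first check that the elements $p_i=y^{3^i}$ ($0\leq i\leq m-1$), with $p_{-1}=p_{m-1}$, form a closed run in $M$. We have $\delta(y)=y^N=1$ and $\mu_i(y)=1$. So Lemma~\ref{lem:uv}(b),(c) gives $u(p_i)=p_{i+1}$ and $v(p_i)=1$ for $0\leq i\leq m-2$. By Step~2 we have $\lambda(p_{m-1})=q$, so by~\eqref{eq:fy}
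\[ u(p_{m-1})=q^3\star f(y)^{-1}=1.\]
Lemma~\ref{lem:uv}(a) now gives $v(p_{m-1})=q^N=p_0$, as required.

By Lemma~\ref{lem:runs}(a) there is a $\rho$-equivariant homomorphism $\phi:\Gamma\rightarrow M$ with $\phi(a_0)=y$. Let $\widetilde L$ be the subgroup of $\Gamma$ generated by the elements $\tilde h_j(a_0)$. Then $\phi$ sends $\tilde h_j(a_0)$ to $h_j$, so by Lemma~\ref{lem:M}(b) it restricts to an epimorphism $\widetilde L\rightarrow L$. The kernel of this epimorphism is the normal closure in $\widetilde L$ of the elements $\tilde R(a_0)$ ($R\in\mathcal R$). These are central in $\widetilde L$, by Lemma~\ref{lem:forced}(b) applied to the closed run in $\Gamma$. Since $L$ is superperfect the extension splits, and so $L$ embeds in $\Gamma$.

By Lemma~\ref{lem:lift}, $L$ embeds in $Q$, and by Lemma~\ref{lem:cyclic}(b), $Q$ embeds in $G_n(w)$. Since $T\leq L$, this proves Theorem~\ref{mainthm}(a).\qed

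\subsection{Proof of Theorem~\ref{mainthm} in the case $\omega=1$}\label{sec:trivial}

Let $S$ be a half-set. By Lemma~\ref{lem:runs}(b), $\Gamma_S$ is $\rho$-generated by the term $p=p_0$ of a run of length $l$, where $1\leq l\leq m-1$. We claim that $p=1$. If $l\leq m-2$ then this is Lemma~\ref{lem:forced}(a), so suppose $l=m-1$. Since $\omega=1$ in $L$, the element $\tilde\omega(p)$ lies in the normal closure of the elements $\tilde R(p)$ in $\gpres{\tilde h_1(p),\ldots,\tilde h_d(p)}$. By Lemma~\ref{lem:forced}(b) it is a product of elements $\tilde R(p)^{\pm1}$, and so it is fixed by $\iota$. That is, $\kappa(p)=1$. Lemma~\ref{lem:uv}(d) then gives $p^{3^m}=u(p_{m-1})=1$. Since $p^N=1$, the claim follows.

Hence $\Gamma_S=1$ for every $S$, and by Lemma~\ref{lem:collapse} the group $Q$ is finite and $\gamma_c(Q)=1$. Therefore $\widetilde E$ is an HNN extension of the finite group $E$ over subgroups of order $2<|E|$, so it has a non-abelian free subgroup of finite index. By Lemma~\ref{lem:cyclic}(b) the same is true of $G_n(w)$.

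The elements $\nu,\nu_i$ lie in $\gamma_c(F)$, so
\[ u\equiv a^3\star f(a^N)^{-1},\qquad v\equiv a^N\mod\gamma_c(F),\]
and the right hand sides do not depend on $\omega$. By~\eqref{eq:split}, neither does the group $Q=Q/\gamma_c(Q)$ with its generators $a_i$. This marked group determines $\widetilde E$ and its subgroup $G_n(w)$. This proves Theorem~\ref{mainthm}(b).\qed

\begin{proof}[Proof of Theorem~\ref{mainthm:products}]
Let $T$ be the group of Theorem~\ref{thm:Higman}. By Lemmas~\ref{lem:cyclic}(a) and~\ref{lem:effective} we have $E=E(W)$, where $W$ is computable from $\omega$. We have shown that $T$ embeds in $Q\leq E$ if $\omega\neq 1$, and that $E$ is finite if $\omega=1$. Both parts follow.
\end{proof}

\section{The group $H(9,4)$}\label{sec:H94}

Chinyere and Williams show in~\cite[Section~2.7]{CW} that $H(9,4)$ is not hyperbolic provided that its finite subgroups have order at most~2, and they record Merzenich's question of whether it is torsion-free. Their argument uses a Baumslag-Solitar relation found by Merzenich. We find a relation of the same kind in which the shift is the stable letter, and deduce that their hypothesis does not hold. Whether $H(9,4)$ and $H(9,7)$ are hyperbolic, or even infinite, remains open.

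\begin{prop}\label{prop:H94}
The generators $x_i$ of $H(9,4)$ have finite order, which divides $513$ and is divisible by $19$.
\end{prop}

\begin{proof}
The defining relations give $x_i=x_{i+1}x_{i+4}^{-1}$ and $x_{i+4}=x_i^{-1}x_{i+1}$. The first of these gives $x_2x_5x_8=1$ and $x_0=x_1x_4^{-1}=x_2x_5^{-1}x_8x_5^{-1}$. So the element $h=x_0^{-1}x_2$ equals $x_5x_8^{-1}x_5$, and
\[ hx_5^{-2}=x_5x_8^{-1}x_5^{-1}=x_5x_2=x_6x_0^{-1}x_2=x_6h.\]
Let $k=x_0^{-1}x_4^{-1}$. Then $k\,\theta^{-1}(k)^{-1}=x_0^{-1}x_4^{-1}x_3x_8=x_0^{-1}x_7^{-1}x_8=h$. So $\xi=k^{-1}x_6k$ satisfies
\[ \xi=k^{-1}hx_5^{-2}h^{-1}k=\theta^{-1}(k)^{-1}x_5^{-2}\,\theta^{-1}(k)=\theta^{-1}(\xi)^{-2}.\]
Since $\theta^9=1$ we have $\xi=\xi^{-512}$, and hence $x_i^{513}=1$ for all $i$. Finally, $x_i\mapsto(-2)^i$ defines a homomorphism $H(9,4)\rightarrow\Z_{19}$ that is non-zero on each $x_i$.
\end{proof}

\end{document}
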